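\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{teor}{Theorem}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lema}[teor]{Lemma}
\newtheorem{coro}[teor]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{nota}{Remark}

\newcommand{\re}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\oM}{\overline M}
\newcommand{\og}{\overline g}
\newcommand{\ona}{\overline\nabla}
\newcommand{\kp}{\kappa_\psi}
\newcommand{\bt}{\mathbf t}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Singularities of simple closed curves under the curve shortening flow with a logarithmic density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the curve shortening flow associated to a density which behaves like $b\ln r$, where $r$ is the distance to the boundary of an arbitrary Riemannian surface and $b$ is any positive real number. We prove that the first singularity of every simple closed curve is of type I, and that it is a round point, a neck, or a collapse to a boundary point modelled on closed shrinkers. At a neck the blow-up converges to the line $r=\sqrt b$, and the type I constant is exactly $1/2$. This removes from a theorem of Miquel and Vi\~nado-Lereu the hypotheses on the shape and the $\psi$-curvature of the curve, on the symmetry and the curvature of the surface, and on the third derivative of the density.
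\end{abstract}

\section{Introduction}

Let $(\oM,\og)$ be a Riemannian surface with a density $\psi$, so that curves are measured by the weighted length $\int e^\psi ds$. A family of closed curves $M_t=F(S^1,t)$ moves by the curve shortening flow associated to $\psi$ ($\psi$MCF) if
\begin{equation}\label{flow}
\frac{\partial F}{\partial t}=\kp N,\qquad \kp=\kappa-\ip{\ona\psi}{N}.
\end{equation}
Here $s$ is the arc length, $\bt$ and $N$ are unit tangent and normal vectors, $\ona$ denotes the connection and the gradient of $\og$, and $\kappa=\ip{\ona_\bt\bt}{N}$. For a function $f$ on the curve we write $\Delta_\psi f=f_{ss}+\psi_sf_s$.

If $\psi=b\ln f$ and $b$ is a positive integer, then \eqref{flow} is the mean curvature flow (MCF) of $M_t\times S^b$ for the metric $\og+f^2g_{S^b}$. The squared norm of the second fundamental form of this hypersurface is
\[
|A_\psi|^2:=\kappa^2+\frac1b\ip{\ona\psi}{N}^2 .
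\]
Following \cite{MV}, we keep this expression for real $b>0$. A solution on $[0,T[$ is of \emph{type I} if $|A_\psi|^2\le C/(T-t)$.

For a smooth density, a simple closed curve can become singular only by shrinking to a round point; see \cite{Oa,Zh,MV1}, and \cite{FKW} for orbifolds. A singular density produces other singularities. For hypersurfaces of revolution in Euclidean space these were studied by Huisken \cite{Hu90}, Soner and Souganidis \cite{SS}, and Altschuler, Angenent and Giga \cite{AAG}. Head and Kandanaarachchi \cite{HK} proved the type I bound, with no sign condition on the mean curvature, for surfaces of revolution in $\re^3$ generated by a graph with Neumann conditions.

Real exponents and curved surfaces were considered by Miquel and Vi\~nado-Lereu \cite[Theorem 1]{MV}, under the following assumptions. The metric is $dr^2+e^{2\varphi(r)}dz^2$ and has non-negative curvature. The density depends only on $r$, its first three derivatives are asymptotic to those of $b\ln r$, and $\psi'''/\psi'-2\psi'^2/b^2$ is bounded above near $r=0$. The initial curve is a graph with $\kp\ge0$, lying in a band where $\varphi'+\psi'>0$ and $\psi''+\psi'^2/b\le0$. They prove that the flow is of type I and that two successive blow-ups give a shrinker, which they identify as a line when $b$ is an integer.

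We show that it is enough to assume that the curve is simple and that the density is logarithmic. The main step is an estimate comparing chords with arcs up to the scale $r$, proved in section \ref{sCA}. In section \ref{sBU} we study the flows obtained by blowing up at the singular set of $\psi$. The type I bound is proved in section \ref{sI} and the convergence of the blow-ups in section \ref{sConv}.

Our setting is as follows. $(\oM,\og)$ is any smooth Riemannian surface with smooth boundary $\Gamma$, and $r$ is the distance to $\Gamma$. (If the density is singular along an interior curve, as in \cite{MV}, we cut the surface along it.) The density is smooth on $\oM\setminus\Gamma$ and, for some real $b>0$,
\begin{equation}\label{H}
|r\,\ona\psi-b\,\ona r|\to0,\qquad |r^2\,\ona^2\psi+b\,dr\otimes dr|\to0\qquad\text{as }r\to0,
\end{equation}
uniformly on compact subsets of $\oM$.

\begin{defi}
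Let $\HH=\{x=(z,r)\in\re^2;\ r>0\}$, with the Euclidean metric and the density $b\ln r$. A \emph{shrinker} is a curve in $\HH$ satisfying $\kp+\ip xN=0$. The \emph{blow-up} of a flow $M_t$, $t<T$, at $x_*\in\oM$ is the family $M_t/\sqrt{2(T-t)}$. It is written in Fermi coordinates $(z,r)$ centered at $x_*$ if $x_*\in\Gamma$, and in normal coordinates otherwise.
\end{defi}

Convergence of curves always means $C^2$ convergence on compact sets, with multiplicity one.

\begin{teor}\label{main}
Let $(\oM,\og,\psi)$ satisfy \eqref{H}. Let $M_t$, $t\in[0,T[$, be the maximal solution of \eqref{flow} starting at a smooth simple closed curve in $\oM\setminus\Gamma$. Suppose that $T<\infty$ and that the curves stay in a compact subset of $\oM$, which may meet $\Gamma$. Then
\begin{enumerate}
\item The flow is of type I. In particular $F(\cdot,t)$ converges uniformly as $t\to T$ to a continuous map, whose image we call $M_T$.
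\item Exactly one of the following holds.
\begin{enumerate}
\item $M_T$ is a point of $\oM\setminus\Gamma$, and the blow-up there converges to the unit circle.
\item $M_T$ is not a point and meets $\Gamma$. The curvature stays bounded away from $\Gamma$, and at every point of $M_T\cap\Gamma$ the blow-up converges to the line $r=\sqrt b$. Moreover
\begin{equation}\label{unif}
r|\kappa|+|r_s|\to0\quad\text{as }r\to0,\quad\text{uniformly on }S^1\times[0,T[,
\end{equation}
\begin{equation}\label{sharp}
\lim_{t\to T}\frac{\min_{M_t}r^2}{T-t}=2b,\qquad \lim_{t\to T}\,(T-t)\max_{M_t}|A_\psi|^2=\frac12 .
\end{equation}
\item $M_T$ is a point of $\Gamma$. Every sequence $t_j\to T$ has a subsequence along which the blow-up there converges to a simple closed shrinker.
\end{enumerate}
\end{enumerate}
\end{teor}

\begin{nota}[On the hypotheses]
No rate is required in \eqref{H}. For instance, $\psi=b\ln r+\sqrt{|\ln r|}$ near $\Gamma$ is allowed, although $e^\psi/r^b$ is then unbounded.

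The theorem fails for immersed curves: place the type II example of \cite{An91} in a flat convex region where $\psi$ is constant. It also fails for densities that are more singular than the logarithm. Indeed, on a flat half-cylinder with $r\psi'(r)\to\infty$, the circles $r=r(t)$ near $\Gamma$ satisfy $\dot r=-\psi'$ and reach $\Gamma$ at a finite time $T$. A bound $\psi'\le C/\sqrt{T-t}$ would give $r\le2C\sqrt{T-t}$, and so $r\psi'\le2C^2$, a contradiction.
\end{nota}

\begin{nota}[On the three cases]
Small circles give (a), and Corollary \ref{cor1} below gives (b). For integer $b$, the doughnuts of Angenent \cite{An92} give (c). For $b=1$ the simple closed shrinker is unique \cite{Du}, so no subsequence is needed in (c). We do not prove uniqueness of the limit in (c) for general $b$.
\end{nota}

In the setting of \cite{MV} we obtain

\begin{coro}\label{cor1}
Let $\og=dr^2+e^{2\varphi(r)}dz^2$, with $z$ periodic and $\varphi$ any smooth function. Let $\psi=\psi(r)$ satisfy $r\psi'\to b>0$ and $r^2\psi''\to-b$ as $r\to0$. Let $M_0$ be a non-contractible simple closed curve (for instance, any graph) in a band $0<r\le r_0$ on which $\varphi'+\psi'>0$. Then $T<\infty$, the flow is of type I, and case (b) holds.
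\end{coro}

Indeed, at a maximum of $r$ one has $\partial_tr\le-\inf_{]0,r_0]}(\varphi'+\psi')<0$. So the curves stay in the band and $T<\infty$, and being non-contractible they cannot shrink to a point. Graphs meeting two lines $z=a_1$, $z=a_2$ orthogonally are reduced to this case by reflection. For the MCF, taking $\psi=m\ln f$ we obtain

\begin{coro}
Let $\oM$ be compact, and let $f$ be smooth on $\oM$ and positive in the interior, with $f=0$ and $|\ona f|=1$ on $\Gamma$. For every simple closed curve $M_0\subset\oM\setminus\Gamma$, the MCF of $M_0\times S^m$ in the metric $\og+f^2g_{S^m}$ either exists for all time or is of type I.
\end{coro}

Let us indicate the sources of our methods. The comparison of chords and arcs is due to Huisken \cite{Hu98}; see also \cite{AB}, and \cite{Ed,FKW} for surfaces and smooth densities. Weighting a distance with a subsolution of the heat equation is the idea of Ilmanen's localized avoidance principle (see \cite[Appendix C]{CCMS}). Proposition \ref{CA} combines the two. It excludes catenoidal necks and multiple sheets without using a monotonicity formula. For surfaces in $\re^3$, multiplicity one is a theorem of Bamler and Kleiner \cite{BK}. Embedded shrinkers were classified for integer $b$ by Kleene and M\o ller \cite{KM}, who point out that their analysis of graphical ends, and so of entire graphs, holds for real $b$. We give a different proof of what we need, valid for all $b>0$, through a two-piece property like the one in \cite{Br}. The deduction of uniform estimates such as \eqref{unif} from a Liouville theorem follows Merle and Zaag \cite{MZ}.

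\section{Chords, arcs and curvature near the singular set of the density}\label{sCA}

From now on $M_t$ is as in Theorem \ref{main}, $K$ is a compact set containing all the $M_t$, and $L(t)$ is the length of $M_t$. The letters $c,C$ denote positive constants independent of $t$. We recall that the flow can be continued as long as it has bounded curvature and stays in a compact subset of $\oM\setminus\Gamma$ \cite{An90}.

\subsection{The comparison of chords and arcs}

Fix a small $r_1>0$. Let $h$ be a smooth, concave, non-decreasing function of $r$, equal to $r$ for $r\le r_1$ and constant for $r\ge2r_1$. Near $K$ it is smooth on $\oM$, with $|\ona h|\le1$ and $cr\le h\le r$. For $x\in K\setminus\Gamma$, the ball $B_x$ of center $x$ and radius $h(x)/2$ is a normal coordinate ball on which $h\ge h(x)/2$. Writing $h=h(x)$, we get from \eqref{H}
\begin{gather}
|\ona\psi|\le\frac Ch,\qquad|\ona^2\psi|\le\frac C{h^2},\qquad \ona^2\psi\le\Big(\frac b{4h^2}+C\Big)\og\qquad\text{on }B_x,\label{b1}\\
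\frac{3b}{4h}-Ch\le\ip{\ona\psi}{\ona h}+\ona^2h(e,e)\le\frac Ch\qquad\text{for unit vectors $e$ at }x.\label{b2}
\end{gather}

A plane arc of length $\ell$ and total absolute curvature $\omega<\pi$ has a chord of length at least $\ell\cos(\omega/2)$. Consider an arc in $\oM$ which starts at $x$, has length $\ell\le h(x)/2$, and whose ends are at distance at most $\ell/100$. If $r_1$ is small enough, the plane inequality in normal coordinates gives $\int|\kappa|\,ds\ge3$ on this arc. Therefore
\begin{equation}\label{turn}
\int\kappa^2ds\ge\frac9\ell .
\end{equation}

Let $d$ be the distance in $\oM$, and $\ell$ the distance along $M_t$.

\begin{prop}\label{CA}
There is $\eps\in\,]0,1[$ such that, for all $t<T$ and $x,y\in M_t$,
\[
d(x,y)\ge\eps\min\{\ell(x,y),\,r(x)\}.
\]
\end{prop}

\begin{proof}
In this proof we reparametrize the flow so that $\partial_tF=\kappa N-\ona\psi$. Then
\begin{equation}\label{ds}
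\partial_t\,ds=-\big(\kappa^2+\ona^2\psi(\bt,\bt)\big)\,ds .
\end{equation}
Let $\ell_1,\ell_2$ be the lengths of the two arcs joining $x$ and $y$, and let $h=h(x)$. Choose a smooth non-increasing function $\chi$, equal to $1$ on $[0,1/4]$ and to $0$ on $[1/2,\infty[$. For a constant $a\ge1$ to be fixed later, put
\[
w=\frac ah,\qquad v_i=\frac{\chi(\ell_i/h)}{\ell_i},\qquad G=w+v_1+v_2,\qquad Q=d\,G .
\]
The function $Q$ extends continuously to $S^1\times S^1\times[0,T[$, with value $1$ on the diagonal, and it is positive at $t=0$. Note that $1/h\le G$ and $1/\ell_i\le4G$. Hence the first derivatives of $G$ with respect to the arc lengths $s_1,s_2$ at $x,y$ are bounded by $CG^2$. Here and below $C$ does not depend on $a$.

We claim that, for suitable $a$ and $\eps_0\le1/400$,
\begin{equation}\label{claim}
\partial_t\ln Q\ge-C\quad\text{at every spatial minimum with }0<Q\le\eps_0 .
\end{equation}
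At such a minimum $y\in B_x$ and $d\le\ell_i/100$. Since the first derivatives of $Q$ vanish, $|\partial_{s_k}d|\le CQ$ for $k=1,2$. Let $e$ be the unit tangent of the geodesic from $x$ to $y$. Orient $s_1,s_2$ so that the components $\alpha_1,\alpha_2$ of the two tangent vectors along a parallel unit normal of this geodesic are non-negative. Then $\alpha_k=\sqrt{1-(\partial_{s_k}d)^2}$, so $|\alpha_1-\alpha_2|\le CQ^2$.

Set $D=\partial_{s_1}+\partial_{s_2}$ and $P=\partial_t-D^2$. From $D\ln Q=0$ and $D^2\ln Q\ge0$ we get
\begin{equation}\label{logQ}
\partial_t\ln Q\ge\frac{Pd}d+\frac1G\Big(PG+\frac{2(DG)^2}G\Big).
\end{equation}
In $Pd$ the curvature vectors cancel. The second variation formula for the distance gives
\[
Pd\ge-\frac{(\alpha_1-\alpha_2)^2}d-Cd-\int_0^d\ona^2\psi(e,e).
\]
By \eqref{b1} and $Q/d=G$, it follows that
\begin{equation}\label{Pd}
\frac{Pd}d\ge-CQ^2G^2-\frac b{4h^2}-C .
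\end{equation}

For the last term of \eqref{logQ}, let $\xi=Dw/w$, so that $|\xi|\le1/h$. Define the linear operator $P_1f=Pf+4\xi Df-2\xi^2f$. Since $(DG)^2/G\ge2\xi DG-\xi^2G$,
\begin{equation}\label{split}
PG+\frac{2(DG)^2}G\ge P_1w+P_1v_1+P_1v_2 .
\end{equation}
We have $-Ph=\ip{\ona\psi}{\ona h}+\ona^2h(\bt,\bt)$. So \eqref{b2} gives $|Ph|\le C/h$ and
\begin{equation}\label{Pw}
P_1w=-\frac wh\,Ph\ge w\Big(\frac{3b}{4h^2}-C\Big).
\end{equation}
Next we check that, with $C_1$ independent of $a$,
\begin{equation}\label{Pv}
P_1v_i\ge\frac b{2h^2}v_i+\frac12v_i^3-\frac{C_1}{h^3}.
\end{equation}
If $\ell_i>h/2$, then $v_i$ vanishes nearby. Otherwise \eqref{b1}, \eqref{turn} and \eqref{ds} give
\[
P\ell_i=\partial_t\ell_i\le-\frac9{\ell_i}+\frac Ch,\qquad |D\ell_i|\le2 .
\]
For $h/4\le\ell_i\le h/2$, the derivatives of order $k$ of $v_i$ with respect to $(\ell_i,h)$ are $O(h^{-1-k})$, and $\partial v_i/\partial\ell_i\le0$. Thus $P_1v_i\ge-C/h^3$, which gives \eqref{Pv}. For $\ell_i<h/4$ we have $v_i=1/\ell_i$, and
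\[
P_1v_i-\frac b{2h^2}v_i\ge-\frac{P\ell_i}{\ell_i^2}-\frac{2(D\ell_i)^2}{\ell_i^3}-\frac C{\ell_i^2h}\ge\frac{9-8}{\ell_i^3}-\frac C{\ell_i^2h}.
\]
Now \eqref{Pv} follows from Young's inequality.

Take $a=\max\{1,8C_1/b\}$, so that $bw/(4h^2)\ge2C_1/h^3$. Combining \eqref{logQ}--\eqref{Pv},
\[
\partial_t\ln Q\ge\frac b{4h^2}+\frac{v_1^3+v_2^3}{2G}-CQ^2G^2-C .
\]
One of $w,v_1,v_2$ is at least $G/3$. So the first two terms add up to at least $cG^2$, with $c$ depending only on $a$ and $b$. This proves \eqref{claim} for small $\eps_0$.

By the maximum principle, \eqref{claim} and $T<\infty$ give a positive lower bound for $Q$. The proposition follows because $G\le a/h+2/\ell$ and $h\ge cr$.
\end{proof}

\subsection{The curvature bound}

We shall use the following compactness argument repeatedly. Consider rescalings of the flow in a region where the metrics converge smoothly and $\kappa$, $\ona\psi$, $\ona^2\psi$ and $1/r$ are bounded. Suppose also that their lengths are bounded below. By Proposition \ref{CA}, in balls of a fixed small radius each curve is a single graph. Its second space derivative and its time derivative are bounded, so the equation of the graph has H\"older coefficients. The Schauder estimates then give a subsequence which converges, locally uniformly in time.

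\begin{lema}\label{loc}
Let $x_0\in M_{t_0}$ and $0<\varrho\le\min\{h(x_0)/2,\sqrt{t_0}\}$. Suppose that $L(t)\ge\varrho$ at every time $t\in[t_0-\varrho^2,t_0]$ at which $M_t$ meets $B(x_0,\varrho)$. Then $|\kappa|(x_0,t_0)\le C/\varrho$.
\end{lema}

\begin{proof}
Suppose not. Along a sequence of counterexamples, maximize
$\big(\varrho-\max\{d(x,x_0),\sqrt{t_0-t}\}\big)|\kappa|$
over $t\le t_0$, and rescale by the curvature at the maximum point. The rescaled $r$ and $L$ tend to infinity, and the rescaled $\ona\psi$ tends to zero in $C^1$. In the limit we get an ordinary curve shortening flow $C_t\subset\re^2$, $t\le0$, with $|\kappa|\le2$ and $|\kappa|(0,0)=1$. Its curves are complete, are not closed, and satisfy $|x-y|\ge\eps\,\ell(x,y)$.

By Huisken's monotonicity formula \cite{Hu90}, the bounded function
\[
E(t)=\int_{C_t}(-4\pi t)^{-1/2}e^{|x|^2/4t}ds
\]
is non-increasing, and it tends to $1$ as $t\to0$. The same formula gives times $t_j\to-\infty$ such that $\int(\kappa+\ip xN)^2e^{-|x|^2/2}ds\to0$ on the curves $C_{t_j}/\sqrt{-2t_j}$. These curves meet a fixed ball, since $E\ge1$. So their arc length parametrizations subconverge in $C^1_{\rm loc}(\re)$ to an unbounded solution of $\kappa+\ip xN=0$.

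Along such a solution $\kappa e^{-|x|^2/2}$ is constant and $|\kappa|\le|x|$. Hence it is a line through the origin, and $E(t_j)\to1$ by dominated convergence. Thus $E\equiv1$ and $C_t$ is self-similar. Since its curvature is bounded up to $t=0$, it is flat, a contradiction.
\end{proof}

\begin{coro}\label{curv}
If $\inf_{S^1\times[0,T[}r=0$, then $r|\kappa|\le C$ and $r|\kp|\le C$.
\end{coro}

\begin{proof}
By \eqref{b1} there is $\delta>0$ such that the curvature of the circle $\partial B(x,\delta h(x))$ exceeds $|\ona\psi|$, for every $x\in K\setminus\Gamma$. A solution which lies inside this circle at some time stays inside it, and so stays away from $\Gamma$. Hence $L(t)\ge\delta h(x)$ for all $x\in M_t$. For $t_0\ge T/2$, apply Lemma \ref{loc} with $\varrho$ a small multiple of $h(x_0)$. For $t_0\le T/2$ the bounds follow by compactness.
\end{proof}

\section{Blow-up at the singular set of the density}\label{sBU}

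In this section we assume that $\inf r=0$, so that Corollary \ref{curv} applies.

\subsection{The limit flows}

\begin{defi}
An \emph{admissible flow} is a smooth $\psi$MCF in $\HH$ of curves without boundary, properly embedded in $\HH$ and possibly empty or disconnected, such that
\begin{equation}\label{adm}
|x-y|\ge\eps\min\{\ell(x,y),r(x)\},\qquad r|\kp|\le C_0 .
\end{equation}
Here $\ell=\infty$ between different components, and $\eps,C_0$ are the constants of Proposition \ref{CA} and Corollary \ref{curv}. The flow \emph{avoids the axis} if $r$ has a positive lower bound on each compact interval of time.
\end{defi}

Take $\lambda_j\to0$, $t_j\to T$, and Fermi coordinates centered at points of $\Gamma$ whose distance to $K$ tends to zero. After rescaling by $1/\lambda_j$, the metrics converge smoothly to the Euclidean one. By \eqref{H}, the gradients of the densities converge to $(b/r)\partial_r$ in $C^1_{\rm loc}(\HH)$. Hence the flows $\lambda_j^{-1}M_{t_j+\lambda_j^2t}$ subconverge in $\HH$ to an ancient admissible flow. In the same way, the class of ancient admissible flows is sequentially compact. It is also invariant under parabolic dilations and under translations in $z$ and $t$.

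In the rest of this section $M_t$ denotes an admissible flow. Write
\[
\bt=(\cos\theta,\sin\theta),\qquad N=(\sin\theta,-\cos\theta),\qquad p=\frac{\cos\theta}r,\qquad q=\frac{\sin\theta}r .
\]
Then $\kappa=-\theta_s$, $\kp=\kappa+bp$, $|A_\psi|^2=\kappa^2+bp^2$ and $p_s=q(\kappa-p)$. With $\square=\partial_t-\Delta_\psi$, the formulae of variation under \eqref{flow} are (see \cite[section 4]{MV}, with $\varphi=0$)
\begin{equation}\label{evol}
\square z=0,\qquad\square r=-\frac br,\qquad\square\kp=|A_\psi|^2\kp,\qquad\square p=|A_\psi|^2p+2q^2(\kappa-p).
\end{equation}

By \eqref{adm}, for $x\in M_t$ the length of $M_t\cap B(x,\eps r(x)/2)$ is at most $r(x)$. Summing over dyadic horizontal strips gives
\begin{equation}\label{mass}
\int_{M_t\cap\{|z|\le R,\ r\le\delta\}}r^b\,ds\le CR\,\delta^b\qquad(0<\delta\le R).
\end{equation}
Let $\rho=r^be^{-|x|^2/2}$ and $\Theta(\Sigma)=\int_\Sigma\rho\,ds$. By \eqref{mass}, $\Theta$ is bounded on the curves satisfying \eqref{adm}, and is continuous under their convergence in $\HH$. If the flow avoids the axis, we have the monotonicity formula (\cite{Hu90}, \cite[section 5]{MV})
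\begin{equation}\label{mono}
\frac d{d\tau}\Theta(\widetilde M_\tau)=-\int_{\widetilde M_\tau}\big(\kp+\ip xN\big)^2\rho\,ds,\qquad \widetilde M_\tau=\frac{M_t}{\sqrt{-2t}},\quad\tau=-\frac12\ln(-2t).
\end{equation}
It is the first variation of $\Theta$, since $\widetilde M_\tau$ has normal velocity $\kp+\ip xN$. By \eqref{adm} and \eqref{mass} there is no contribution from infinity.

The next lemma expresses the fact that a long thin neck cannot survive.

\begin{lema}\label{clear}
There is $\Lambda=\Lambda(b,C_0)>1$ with the following property. Let $M_t$, $t_0\le t\le t_0+2\sigma^2/b$, be an admissible flow which avoids the axis. If $M_{t_0}$ does not meet the rectangle $\{|z-z_0|\le\Lambda\sigma,\ \sigma\le r\le\Lambda\sigma\}$, then its intersection number mod $2$ with the segment $\{z=z_0,\ 0\le r\le\Lambda\sigma\}$ is zero.
\end{lema}

\begin{proof}
We may assume that $\sigma=1$ and $z_0=t_0=0$. Put $t_1=2/b$ and $R^2=4+2C_0t_1$. Choose $\Lambda>\max\{2R,C_0t_1\}$ with $b\Lambda^2/8\ge R^2+1$, and let $\Omega=\{|z|\le\Lambda/2,\ r\le\Lambda/2\}$.

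Along the trajectories of \eqref{flow} we have $|\partial_tr^2|\le2C_0$. So a point of $M_t\cap\Omega$ with $r\ge R$ would have had $r\ge2$ at all earlier times, and would have moved by at most $C_0t_1/2$. It would thus come from the empty rectangle. Hence $r<R$ on $M_t\cap\Omega$.

By \eqref{evol}, the function $f=r^2-\frac b2z^2+bt$ satisfies $\square f=-b-2r_s^2+bz_s^2\le0$. On $M_t\cap\Omega$ it is at most $1$ when $t=0$ and where $|z|=\Lambda/2$. Therefore $f\le1$ throughout. As $bt_1=2$, the curve $M_{t_1}$ misses the segment $\{z=0,\ 0\le r\le\Lambda/2\}$. No curve $M_t$ passes through the ends of this segment, so the intersection number mod $2$ is also zero at $t=0$.
\end{proof}

\subsection{The limit flows as $t\to-\infty$}

\begin{prop}\label{down}
Let $M_t$ be a non-empty ancient admissible flow which avoids the axis. Every sequence $t_j\to-\infty$ has a subsequence along which $M_{t_j}/\sqrt{-2t_j}$ converges in $\HH$ either to the line $r=\sqrt b$ or to a simple closed shrinker.
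\end{prop}

\begin{proof}
Let $M^j_t=\lambda_j^{-1}M_{\lambda_j^2t}$, with $\lambda_j=\sqrt{-2t_j}$, and pass to a convergent subsequence. By \eqref{mono}, the limit $\Sigma$ of $M^j_{-1/2}$ is a shrinker with $\Theta(\Sigma)>0$. It satisfies \eqref{adm}, but a priori it could be disconnected or have ends on the axis.

\medskip\noindent\emph{Step 1: $r(1+|x|)\ge c$ on $\Sigma$.}
Suppose that $x_k\in\Sigma$ and $r(x_k)(1+|x_k|)\to0$. Translate and dilate $\Sigma$ so that $x_k$ becomes $(0,1)$. Any limit satisfies \eqref{adm} and $\kp=0$, so $r^b\cos\theta$ is constant on each of its components. If this constant is $\pm a^b\neq0$, the component consists of the two branches
\[
z=z_*\pm\int_a^r\frac{a^b\,d\zeta}{\sqrt{\zeta^{2b}-a^{2b}}}.
\]
Their distance at height $r$ is $o(r)$ as $r\to\infty$, contrary to \eqref{adm}. So all the components are vertical half-lines, and by \eqref{adm} there is only one.

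Consequently, if $x\in\Sigma$ and $r(x)(1+|x|)$ is small enough, then $|\cot\theta|\le1/10$ at $x$, and no other point of $\Sigma$ at the same height is within distance $10r(x)$ of $x$. Fix a large $k$ and write $x_k=(\bar z,\bar r)$. Every point of $\Sigma\cap\{|z-\bar z|\le4\bar r,\ r\le\bar r\}$ lies on a graph over $0<r\le\bar r$ of slope at most $1/10$, and this graph must end at $x_k$. So that part of $\Sigma$ is a single graph, contained in $|z-\bar z|\le\bar r/10$.

Take $\sigma$ with $\Lambda\sigma<\bar r$ and $2\sigma^2/b<1/2$, and consider the rectangle $\{|z-\bar z|\le2\bar r,\ 0\le r\le\Lambda\sigma\}$. For large $j$, the curve $M^j_{-1/2}$ crosses its upper side once and misses its lower side. By Lemma \ref{clear}, it has even intersection number with each vertical side. The total is odd, which is impossible for a curve without boundary that is properly embedded in $\re^2$.

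In particular $\Sigma$ is a closed subset of $\re^2$. It is transversal to the half-line $z=0$, because this half-line solves the same second order equation and is not a component of $\Sigma$.

\medskip\noindent\emph{Step 2: $\Sigma\cap\{z>0\}$ and $\Sigma\cap\{z<0\}$ are connected.}
By symmetry it is enough to treat the first set. Suppose that it has two components. By transversality their closures $\Sigma_1,\Sigma_2$ are disjoint. For small $\delta>0$ put
\[
f(x)=z-\delta\big(|x|^2-2(1+b)\big),
\]
and maximize $f(x)f(y)/|x-y|^2$ over the compact set of $(x,y)\in\Sigma_1\times\Sigma_2$ with $f(x),f(y)\ge0$. The maximum $1/\eta$ has a positive lower bound as $\delta\to0$. On the other hand, the quotient is $O(\delta)$ if $x$ or $y$ is one of the finitely many endpoints of $\Sigma_1,\Sigma_2$. So the maximum is attained at interior points $x,y$, where
\[
Z=|x-y|^2-\eta f(x)f(y)
\]
has a local minimum on $\Sigma\times\Sigma$, equal to $0$.

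Write $x-y=d\,e$ with $|e|=1$. The vectors $\ona f(x)$ and $\ona f(y)$ have the same component $v$ orthogonal to $e$. Their components along $e$ are $(f(x)-f(y))/d\mp\delta d$. Using $\eta f(x)f(y)=d^2$ we get
\[
f(x)\ona_xZ=d^2(\alpha e-v),\qquad f(y)\ona_yZ=d^2(-\alpha e-v),\qquad\alpha=\frac{f(x)+f(y)}d+\delta d>0 .
\]
These vectors are normal to $\Sigma$ and are mirror images of each other. Thus, if $\bt_1$ is a unit tangent at $x$ and $\beta=\ip{\bt_1}e$, then $\bt_2=\bt_1-2\beta e$ is a unit tangent at $y$. The first order conditions read
\[
\eta f(y)\ip{\ona f(x)}{\bt_1}=\eta f(x)\ip{\ona f(y)}{\bt_2}=2d\beta .
\]
They give $\eta\ip{\ona f(x)}{\bt_1}\ip{\ona f(y)}{\bt_2}=4\beta^2=|\bt_1-\bt_2|^2$, so these two terms cancel in the second derivative of $Z$ in the direction $(\bt_1,\bt_2)$. The curvature vector of $\Sigma$ is the normal part of $\ona\psi-x$. Hence what remains of that second derivative is
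\[
0\le\ip{\ona_xZ}{\ona\psi(x)-x}+\ip{\ona_yZ}{\ona\psi(y)-y}+2\delta\eta\big(f(x)+f(y)\big).
\]
Now $\ip{x-y}{\ona\psi(x)-\ona\psi(y)}\le0$, because $b\ln r$ is concave, and
\[
\ip{\ona f}{x-\ona\psi}=f-\delta|x|^2-2\delta .
\]
Substituting, we obtain the contradiction
\[
0\le-2d^2+2\eta f(x)f(y)-\delta\eta\big(f(y)|x|^2+f(x)|y|^2\big)<0 .
\]

\medskip\noindent\emph{Step 3: conclusion.}
On $\Sigma$ we have $\kp=r\cos\theta-z\sin\theta$, and therefore
\[
(\kp)_s=\kappa\ip x\bt,\qquad \cos\theta\,\ip x\bt=z+\kp\sin\theta,\qquad \rho_s=\rho\,(bq-\ip x\bt).
\]
These identities give
\begin{equation}\label{ident}
(\rho\cos\theta)_s=-\rho z,\qquad(\rho\,\kp)_s=-\frac{b\rho z}r .
\end{equation}
Each component of $\Sigma$ is closed or goes to infinity at both ends, where $\rho\cos\theta$ and $\rho\kp$ tend to $0$. So $\int\rho z\,ds=0$ on each component, and each component meets $\{z>0\}$. By Step 2, $\Sigma$ is connected.

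Suppose that $\Sigma$ is not closed. By Step 2, $z$ changes sign exactly once, say from negative to positive. Then \eqref{ident} gives $\cos\theta>0$ and $\kp>0$. We finish with an integration in the manner of \cite{Hu90,CM}. Let $W=\kappa-p=\kp-(b+1)p$ and
\[
Jf=\rho^{-1}(\rho f_s)_s+(|A_\psi|^2-1)f .
\]
Applying \eqref{evol} to the flow $\sqrt{-2t}\,\Sigma$, we find $J\kp=0$ and $JW=2(b+1)q^2W$. Since $\kp>0$, for every compactly supported $\zeta$,
\[
0\le\int\kp^2\Big(\frac{\zeta W}{\kp}\Big)_s^2\rho\,ds=-\int\zeta W\,J(\zeta W)\,\rho\,ds=\int\big(\zeta_s^2-2(b+1)\zeta^2q^2\big)W^2\rho\,ds .
\]
By Step 1, $|W|\le C/r\le C(1+|x|)$, so $\int W^2\rho\,ds<\infty$ by \eqref{mass}. Letting $\zeta\to1$ we get $p_s=qW=0$. Thus $\cos\theta/r$ is a positive constant, and the analytic curve $\Sigma$ is a horizontal line or a half-circle centered on the axis. Step 1 excludes the half-circle. The only horizontal shrinker is $r=\sqrt b$.
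\end{proof}

\section{The singularities are of type I (the proof of point 1 in Theorem \ref{main})}\label{sI}

We return to the solution $M_t$ in $\oM$, and put $m(t)=\min_{M_t}r$. The case where the curves stay away from $\Gamma$ is known, but it follows quickly from section \ref{sCA}.

\begin{prop}\label{round}
If $\inf m>0$, then the flow is of type I and case (a) holds.
\end{prop}

\begin{proof}
By \eqref{ds}, $L'=-\int\kappa^2ds+O(L)$. So $L$ is bounded and $L(t)\ge cL(t_0)$ for $t\le t_0$. Lemma \ref{loc} gives $|\kappa|\le C/L$. As $\kappa$ is unbounded, $L\to0$. Together with \eqref{turn}, this yields $-C\le(L^2)'\le-c$ near $T$. Hence $L^2$ is comparable with $T-t$, and $\kappa^2\le C/(T-t)$. It follows that $M_t$ lies within distance $C\sqrt{T-t}$ of a point $x_*$.

The parabolic rescalings at $(x_*,T)$ subconverge to ordinary curve shortening flows $C_t$, $t<0$, for which $C_t/\sqrt{-2t}$ stays in a compact family of simple closed curves. By the monotonicity formula, the limits of $C_t/\sqrt{-2t}$ as $t\to-\infty$ and as $t\to0$ are simple closed solutions of $\kappa+\ip xN=0$. The only such curve is the unit circle \cite{AL}. So the monotone quantity is constant, and $C_t/\sqrt{-2t}$ is the unit circle.
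\end{proof}

\begin{prop}\label{typeI}
If $\inf m=0$, then $c(T-t)\le m(t)^2\le C(T-t)$, and the flow is of type I.
\end{prop}

\begin{proof}
By Corollary \ref{curv}, $m^2$ is Lipschitz, which gives the upper bound. Suppose that the lower bound fails. We choose points as in \cite{Ha}. Take $T_j\uparrow T$, and let $t_j\in[0,T_j]$ maximize $(T_j-t)/m(t)^2$. The maximum $\omega_j$ tends to infinity, so $\lambda_j=m(t_j)\to0$ and $t_j\to T$.

Rescale by $1/\lambda_j$, at time $t_j$, around a point of $\Gamma$ nearest to $M_{t_j}$. The rescaled flows pass through $(0,1)$ at $t=0$, and satisfy $r^2\ge1-t/\omega_j$ for $t<\omega_j$. They subconverge to a non-empty admissible flow $M^\infty_t$, defined for all $t\in\re$, on which $r\ge1$. We apply Proposition \ref{down} to it.

If the limit is a closed curve, then $M_t^\infty$ has a closed component at some time, and so at all later times. On this component the maximum of $r^2+2bt$ does not increase, by \eqref{evol}. This is impossible for large $t$.

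If the limit is the line $r=\sqrt b$, then at some very negative time $t_0$ the hypothesis of Lemma \ref{clear} holds with $z_0=0$ and $\sigma=2\sqrt{-2bt_0}$, while the segment is crossed exactly once. This contradicts the lemma, since the flow exists for all later times.

Therefore $|A_\psi|^2\le C/r^2\le C/(T-t)$.
\end{proof}

In both cases the speed is at most $C/\sqrt{T-t}$. So the uniform limit $F(\cdot,T)$ exists, and
\begin{equation}\label{dist}
d\big(F(\cdot,t),F(\cdot,T)\big)\le C\sqrt{T-t}.
\end{equation}

\section{Convergence of the blow-ups (the proof of point 2 in Theorem \ref{main})}\label{sConv}

By Proposition \ref{round} we may assume that $\inf m=0$. Then $M_T$ meets $\Gamma$.

\subsection{A Liouville theorem}

For integer $b$, the results of this subsection can also be deduced from the classification of ancient asymptotically cylindrical flows in \cite{CHHW}. We argue directly, starting with a use of the strong maximum principle like that of \cite{Wh}. Put $\mu=\frac12\min\{1,b\}$.

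\begin{lema}\label{rigid}
Suppose that an ancient admissible flow avoids the axis and satisfies $|\cos\theta|\ge1/2$ and $|\kappa|\le\mu|p|$ everywhere. Then it consists of horizontal lines.
\end{lema}

\begin{proof}
By \eqref{evol}, the quotient $y=\kappa/p\in[-\mu,\mu]$ satisfies
\[
\square y-2\frac{p_s}p\,y_s=2q^2(1-y)(b+y)\ge0 .
\]
Take points along which $y$ tends to its infimum $y_0$. Move them to $(0,1)$ at time $0$ by translations and dilations, and pass to a limit. In the limit flow $y$ attains its minimum $y_0$. By the strong maximum principle, $y$ is constant in a backward neighborhood of that point. There $q=0$, so $\kappa=0$, and thus $y_0=0$.

Hence $\kappa/p\ge0$ on the given flow. Each of its components is a graph $r=u(z)$ with bounded slope and a positive lower bound, so it is defined on all of $\re$. The inequality says that $u$ is concave. A positive concave function on $\re$ is constant.
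\end{proof}

\begin{prop}\label{liou}
Let $M_t$, $t<0$, be a non-empty admissible flow without closed components, on which $r^2\ge-ct$. Then $M_t$ is the line $r=\sqrt{2b(t_0-t)}$ for some $t_0\ge0$.
\end{prop}

\begin{proof}
Let $\mathcal B$ be the closed set of pairs $(x,t)$, $x\in M_t$, at which $|\cos\theta|\le1/2$ or $|\kappa|\ge\mu|p|$. By Proposition \ref{down}, $M_t/\sqrt{-2t}$ converges to the line $r=\sqrt b$ as $t\to-\infty$. As $r^2\ge-ct$, the function $Y=|x|/\sqrt{-t}$ tends to infinity on $\mathcal B$, uniformly as $t\to-\infty$.

Suppose that $\mathcal B$ contains points with arbitrarily negative $t$. Let $(x_j,t_j)$ minimize $Y$ on $\mathcal B\cap\{t\le-j\}$, with minimum $Y_j\to\infty$, and let $r_j=r(x_j)$. Fix $\sigma>0$. If $(x,t)\in\mathcal B$ and $t\le t_j-\sigma r_j^2$, then
\[
\frac{|x-x_j|}{r_j}\ge\frac{Y_j}{r_j}\Big(\sqrt{|t_j|+\sigma r_j^2}-\sqrt{|t_j|}\Big)\ge Y_j\Big(\sqrt{c^{-1}+\sigma}-\sqrt{c^{-1}}\Big)\to\infty,
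\]
where we used $|t_j|\le r_j^2/c$. Move $(x_j,t_j)$ to the point $(0,1)$ at time $0$, and pass to a limit. For $t<0$ the limit flow satisfies $r^2\ge-ct$ and, by the last inequality, the other hypotheses of Lemma \ref{rigid}. So it consists of horizontal lines. By continuity $\kappa=0$ and $|\cos\theta|=1$ at the base point, which contradicts $(x_j,t_j)\in\mathcal B$.

Therefore Lemma \ref{rigid} applies to $M_t$ itself for all sufficiently negative $t$. Its components are then lines $r=\sqrt{2b(t_0-t)}$. There is only one, since two of them would violate \eqref{adm} as $t\to-\infty$. On compact time intervals the speed and the curvature are bounded and $r$ is bounded below. So, by uniqueness for the equation of a graph, the flow is this line for all $t<0$.
\end{proof}

\subsection{The necks}

Suppose that $M_T$ is not a point. Then the diameter of $M_t$ is bounded below, so no limit of rescalings has a closed component. By Corollary \ref{curv}, the curvature is bounded away from $\Gamma$.

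Let $x_j\in M_{t_j}$ be any points with $r(x_j)\to0$. Rescale by $1/r(x_j)$, at time $t_j$, around the projection of $x_j$ on $\Gamma$. By Proposition \ref{typeI}, any limit flow satisfies $r^2\ge-ct$ for $t<0$. By Proposition \ref{liou} and continuity up to $t=0$, we have $\kappa=r_s=0$ at the limit of the points $x_j$. This proves \eqref{unif}.

From \eqref{unif} and \eqref{H} we get, uniformly as $r\to0$,
\begin{equation}\label{ode}
\partial_tr^2=2r\kp\ip{\ona r}N=-2b+o(1),\qquad r^2|A_\psi|^2=b+o(1).
\end{equation}
The first formula gives $(m^2)'=-2b+o(1)$ for almost every $t$ as $t\to T$, and so $m^2/(T-t)\to2b$. The second gives $m^2\max_{M_t}|A_\psi|^2\to b$. This proves \eqref{sharp}.

Finally, let $x_*\in M_T\cap\Gamma$. By \eqref{dist} and \eqref{ode}, a trajectory ending at $x_*$ stays within distance $C\sqrt{T-t}$ of it and satisfies $r^2/(T-t)\to2b$. So every limit of parabolic rescalings at $(x_*,T)$ contains, at each time $t<0$, a point with $r^2=-2bt$. By Proposition \ref{liou} it is the line $r=\sqrt{-2bt}$. As the limit does not depend on the subsequence, the whole blow-up converges to $r=\sqrt b$. This completes case (b).

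\subsection{Collapse to a point of $\Gamma$}

Suppose that $M_T=\{x_*\}\subset\Gamma$. Let $\widetilde M_\tau$ be the blow-up at $x_*$, with $\tau=-\frac12\ln(2(T-t))$. By \eqref{dist} and Proposition \ref{typeI}, these curves lie in a fixed compact subset of $\HH$. So every sequence $\widetilde M_{\tau_j}$ with $\tau_j\to\infty$ subconverges to a simple closed curve.

Let $\phi=\kp+\ip xN$, computed with the metric and the density of $\HH$. By \eqref{H}, the Euclidean normal velocity of $\widetilde M_\tau$ is $\phi+o(1)$. Hence $E(\tau)=\Theta(\widetilde M_\tau)$ satisfies
\begin{equation}\label{almost}
E'(\tau)=-\int_{\widetilde M_\tau}\phi^2\rho\,ds+o(1).
\end{equation}
The error need not be integrable, so the convergence of $E$ requires an argument.

Closed shrinkers are the closed geodesics of the metric $\rho^2(dz^2+dr^2)$, and $\Theta$ is their length. The set $S$ of these lengths has measure zero by Sard's theorem. Indeed, the square of each of them is, for large $k$, a critical value of the energy $k\sum_i{\rm dist}^2(x_i,x_{i+1})$ of closed geodesic polygons with $k$ short sides, which is a smooth function on an open subset of $\HH^k$.

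If $\liminf E<\limsup E$, choose $E_0\notin S$ strictly between them. There are $\tau_j\to\infty$ with $E(\tau_j)=E_0$ and $E'(\tau_j)\ge0$. By \eqref{almost}, the curves $\widetilde M_{\tau_j}$ subconverge to a closed shrinker with $\Theta=E_0$, a contradiction.

Thus $E$ converges. On every limit of parabolic rescalings at $(x_*,T)$, the left side of \eqref{mono} is therefore zero. So every limit of the blow-up is a shrinker. This gives case (c) and finishes the proof of Theorem \ref{main}. \qed

\end{document}
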